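\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\Bu}{{\boldsymbol{u}}}
\newcommand{\Bv}{{\boldsymbol{v}}}
\newcommand{\Be}{{\boldsymbol{e}}}
\newcommand{\BF}{{\boldsymbol{F}}}
\newcommand{\Bx}{{\boldsymbol{x}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\IM}{\mathcal{IM}}
\newcommand{\Nus}{\mathrm{Nu}}
\newcommand{\eps}{\varepsilon}
\def\dd{\mathop{}\!\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}

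\title{A short proof of the long-time sharp-interface limit for Darcy--Boussinesq convection in layered porous media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sha, Wang and Wu (arXiv:2603.01362) considered three-dimensional Darcy--Boussinesq convection in a layered medium whose transition zones shrink to sharp interfaces. They proved that the global attractors, the invariant measures and the Nusselt number are upper semi-continuous in this limit, and that the attractors have uniformly bounded fractal dimension. We give a simpler proof of these results, in the same phase spaces $\cH^s$, $\frac12<s<1$. It rests on a quantitative maximum principle and an $L^2$ estimate for the difference of two solutions. It needs no elliptic regularity theory and no special background profile. The argument applies to arbitrary measurable coefficients that have uniform positive upper and lower bounds and converge almost everywhere. It also gives upper semi-continuity of the attractors in $H^1$.
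\end{abstract}

\section{Introduction}

Buoyancy-driven flow through porous rock is commonly described by the Darcy--Boussinesq system. In applications such as underground carbon storage the rock is stratified, and its permeability and diffusivity change quickly from one stratum to the next. One may resolve these changes over zones of small width, which gives the diffuse interface model, or replace them by jumps, which gives the sharp interface model. The question is whether the two descriptions agree as the width tends to zero.

Cao, Niu and Wang \cite{CNW} developed the well-posedness theory of the sharp interface model, and Dong and Wang \cite{DW} justified the limit on bounded time intervals. The long-time problem was solved by Sha, Wang and Wu \cite{SWW}. They constructed global attractors in the fractional spaces $\cH^s$, $\frac12<s<1$, proved upper semi-continuity of the attractors, the invariant measures and the Nusselt number, and bounded the fractal dimension uniformly. Their proof uses a boundary-layer background profile of suitably small thickness, $W^{1,r}$ estimates for a pressure equation with discontinuous coefficients, piecewise $H^2$ regularity for the diffusion operator, and an interpolation inequality for its fractional powers. Other singular limits of the layered model are treated with background profiles in \cite{SW1,SW2}.

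The aim of this paper is to prove the long-time theorems of \cite{SWW}, namely Theorems 4.1, 4.2, 5.1, 5.3, 5.4 and 6.3 there, without these tools. No result of \cite{CNW,DW,SWW} is used. The auxiliary estimates of \cite{SWW}, such as the energy estimates in fractional norms and the finite-time convergence rate, are not needed and are not reproved.

The concentration $\phi$ is transported by a divergence-free field, so it becomes bounded instantly, with a bound that does not involve the velocity (Lemma~\ref{lem-max}). Once $\phi$ is bounded, the $L^2$ estimate for the difference of two solutions closes using only the $L^2$ bound for Darcy's law (Lemma~\ref{lem-diff}). We apply this one estimate to three kinds of pairs. For two solutions of the same model it gives uniqueness and finite dimension. For a solution and its time translate it gives a uniform $H^1$ bound. For solutions of the two different models it gives convergence. The coefficients are never differentiated, so both models are handled at once.

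The ingredients are classical. For homogeneous media, the maximum principle was used in the long-time theory by Fabrie \cite{Fabrie}, Fabrie and Nicolaenko \cite{FN}, and Ly and Titi \cite{LT}; see also \cite{EFZ} for dimension bounds. Our treatment of the nonlinear term in Lemma~\ref{lem-diff} appears in that setting in \cite{FLT}. Smoothing estimates like Lemma~\ref{lem-max} go back to Nash \cite{Nash}. We combine his inequality with the truncations of De Giorgi and Stampacchia \cite{Stam}, and avoid iteration by letting the truncation level rise in time. Truncation, $L^2$ convergence and interpolation are also combined in \cite{Pereira}, for attractors of reaction--diffusion equations. The soft arguments for attractors and invariant measures follow \cite{Temam} and \cite{Wang}. The dimension estimate uses the short trajectories of M\'alek and Pra\v{z}\'ak \cite{MP}, with a covering argument in the tradition of Ladyzhenskaya \cite{Lady}.

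Section 2 describes the models. Section 3 contains the basic estimates and constructs the semigroups. Sections 4, 5 and 6 deal with the existence of attractors, the limit of vanishing width, and the dimension. Section 7 gives closing comments. The Appendix, on which nothing else depends, checks continuity in $\cH^s$ at the initial time.

\section{Model Description}

Let $\Omega=(0,L)^2\times(-H,0)$, with coordinates $\Bx=(x,y,z)$. All functions are periodic in $x$ and $y$. As in \cite{SWW}, the viscosity, the porosity and the buoyancy constant are set equal to one.

\subsection{The sharp and diffuse interface models}
For $\eps\in[0,\eps_0]$, the velocity $\Bu$, pressure $P$ and concentration $\phi$ satisfy
\begin{equation}\label{model}
\Bu=-K^\eps(\nabla P+\phi\,\Be_z),\qquad \nabla\cdot\Bu=0,\qquad
\partial_t\phi+\Bu\cdot\nabla\phi=\nabla\cdot(D^\eps\nabla\phi),
\end{equation}
with $u_z=0$ at $z=0,-H$ and with constant values $\phi|_{z=0}=c_0$, $\phi|_{z=-H}=c_{-H}$.

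The sharp interface model is the case $\eps=0$. Here $K^0$ and $D^0$ are positive constants in each of finitely many horizontal layers, and the transmission conditions are contained in the weak formulation below. In the diffuse interface model, $\eps>0$, each jump is replaced by a linear transition of width $2\eps$. Outside the Appendix we use only that the coefficients are measurable and that, for some constants $\kappa_0,\kappa_1$,
\begin{equation}\label{coef}
0<\kappa_0\le K^\eps,D^\eps\le\kappa_1,\qquad
(K^\eps,D^\eps)\to(K^0,D^0)\ \text{ a.e. in $\Omega$ as }\eps\to0 .
\end{equation}

\subsection{The reduced system}
Fix any smooth function $\phi_b(z)$ with the boundary values $c_0$ and $c_{-H}$. Throughout the paper,
\[
\phi=\psi+\phi_b,\qquad m=\|\phi_b\|_{L^\infty}.
\]
The field $\phi_b\Be_z$ is a gradient, so after a change of pressure \eqref{model} reads
\begin{equation}\label{reduced}
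\Bu=-K^\eps(\nabla p+\psi\,\Be_z),\qquad \nabla\cdot\Bu=0,\qquad
\partial_t\psi+\Bu\cdot\nabla\phi=\nabla\cdot(D^\eps\nabla\phi),
\end{equation}
with $u_z=\psi=0$ at $z=0,-H$. For the profile $\phi_b$ chosen in \cite{SWW}, these are the reduced systems studied there.

\section{Well-posedness}

\subsection{Preliminaries}
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $\cH=L^2(\Omega)$, and $\|\cdot\|_q$ for the norm of $L^q(\Omega)$. Let $\cV$ be the space of $H^1$ functions vanishing at $z=0,-H$, with norm $\|\nabla\cdot\|$ and dual $\cV^*$. The operator $\cL^\eps=-\nabla\cdot(D^\eps\nabla)$ is self-adjoint with form domain $\cV$. Hence, for $0<\sigma<1$, the domain of $(\cL^\eps)^{\sigma/2}$ is the interpolation space $\cH^\sigma=[\cH,\cV]_\sigma$, whatever the value of $\eps$.

Fix $s\in(\frac12,1)$ and put $r=6/(3-2s)$, so that $r>3$. The phase space is $\cH^s$. We need only the Sobolev embedding and the usual interpolation inequality:
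\begin{equation}\label{Hs}
\|f\|_r\le C\|f\|_{\cH^s},\qquad \|f\|_{\cH^s}\le C\|f\|^{1-s}\|\nabla f\|^s .
\end{equation}
Constants may depend on $\Omega,\kappa_0,\kappa_1,\phi_b$ and $s$. \emph{They never depend on $\eps$.}

Let $\bm H$ be the orthogonal complement of $\{\nabla g:g\in H^1(\Omega)\}$ in $L^2(\Omega)^3$. The equations for $\Bu$ in \eqref{reduced} say that
\begin{equation}\label{darcy}
\Bu\in\bm H,\qquad (\Bu/K^\eps,\Bv)=-(\psi,v_z)\quad\text{for all }\Bv\in\bm H .
\end{equation}
By the Riesz representation theorem this defines a linear map $\Bu=U_\eps\psi$ on $\cH$. Testing with $U_\eps f$, and then with $(U_\eps-U_0)f$, gives for every $f\in\cH$
\begin{equation}\label{U}
\|U_\eps f\|\le\kappa_1\|f\|,\qquad
\|(U_\eps-U_0)f\|\le\kappa_1\Big\|\Big(\frac1{K^\eps}-\frac1{K^0}\Big)U_0f\Big\|\to0\quad\text{as }\eps\to0 .
\end{equation}
The limit follows from \eqref{coef} by dominated convergence.

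\begin{definition}
A weak solution of \eqref{reduced} is a function $\psi$ that belongs to $L^2(0,T;\cV)\cap H^1(0,T;\cV^*)$ for every $T>0$ and satisfies, with $\Bu=U_\eps\psi$ and for a.e.\ $t$,
\begin{equation}\label{weak}
\langle\partial_t\psi,\zeta\rangle+(D^\eps\nabla\phi,\nabla\zeta)=-\int_\Omega(\Bu\cdot\nabla\phi)\,\zeta\dd\Bx
\qquad\text{for all }\zeta\in\cV\cap L^\infty(\Omega).
\end{equation}
\end{definition}

This is the solution class of \cite{SWW}. We use bounded test functions, which are dense in $\cV$, so that the last integral obviously converges. A weak solution is continuous in time with values in $\cH$, and we write $\psi_0=\psi(0)$. If $\phi(t)$ is bounded, then $(\Bu,\nabla(\phi\zeta))=0$. The right-hand side of \eqref{weak} then equals $(\phi\Bu,\nabla\zeta)$, and in this form the identity extends to all $\zeta\in\cV$.

\subsection{Well-posedness in $\cH^s$}

\begin{theorem}\label{thm-wp}
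Let $\eps\in[0,\eps_0]$. For each $\psi_0\in L^r(\Omega)$, and in particular for each $\psi_0\in\cH^s$, there is exactly one weak solution $\psi(t)=S_\eps(t)\psi_0$. The maps $S_\eps(t)$ form a semigroup on $\cH^s$, and $(t,\psi_0)\mapsto S_\eps(t)\psi_0$ is continuous from $(0,\infty)\times\cH^s$ to $\cH^s$.
\end{theorem}

We first prove three lemmas on arbitrary weak solutions. They will also supply the long-time results.

\begin{lemma}[Maximum principle]\label{lem-max}
Every weak solution satisfies
\begin{equation}\label{max}
\|(\pm\phi(t)-k)_+\|\le\|(\pm\phi(0)-k)_+\|\qquad\text{for all }k\ge m,\ t\ge0 .
\end{equation}
There is a constant $C_0$ such that, if $\psi_0\in L^q(\Omega)$ with $2\le q<\infty$, then
\begin{equation}\label{smoothing}
\|\phi(t)\|_\infty\le m+C_0\,t^{-\frac{3}{2q}}\|\psi_0\|_q\qquad\text{for all }t>0 .
\end{equation}
\end{lemma}

\begin{proof}
For fixed $\Bu$ the identity \eqref{weak} is linear in $\phi$, so it suffices to treat the upper sign and to bound $\phi$ from above. Let $k\ge m$ and $\gamma\ge0$, and put
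\[
v=(\phi-k-\gamma t)_+\in L^2(0,T;\cV).
\]
Take $\zeta=\min(v,n)$ in \eqref{weak}. At a fixed time, $\zeta\nabla\phi$ is the gradient of a Lipschitz function of $\phi$. It is therefore orthogonal to $\Bu$, and the right-hand side vanishes. Letting $n\to\infty$, we get $\langle\partial_t\psi,v\rangle+(D^\eps\nabla v,\nabla v)=0$.

We also have the chain rule $\frac12\ddt\|v\|^2=\langle\partial_t\psi,v\rangle-\gamma\|v\|_1$. Its integrated form is clear for $\psi\in C^1([0,T];\cV)$. It extends by density, because the corresponding truncations converge in $C([0,T];\cH)$ and weakly in $L^2(0,T;\cV)$. Thus
\begin{equation}\label{level}
\frac12\ddt\|v\|^2+\kappa_0\|\nabla v\|^2+\gamma\|v\|_1\le0 .
\end{equation}
The case $\gamma=0$ gives \eqref{max}.

The H\"older and Sobolev inequalities give Nash's inequality $\|v\|\le\|v\|_1^{2/5}\|v\|_6^{3/5}\le C\|v\|_1^{2/5}\|\nabla v\|^{3/5}$. By Young's inequality,
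\[
\gamma^{4/7}\|v\|^{10/7}\le C(\gamma\|v\|_1)^{4/7}(\|\nabla v\|^2)^{3/7}\le C\big(\gamma\|v\|_1+\kappa_0\|\nabla v\|^2\big).
\]
So \eqref{level} yields $\ddt\|v\|^{4/7}\le-c\,\gamma^{4/7}$, with $c>0$, as long as $v\ne0$. Note that $v(0)$ does not depend on $\gamma$. Given $t>0$, the choice $\gamma=(ct)^{-7/4}\|v(0)\|$ therefore forces $v(t)=0$, that is,
\[
\phi(t)\le k+Ct^{-3/4}\|(\phi(0)-k)_+\| .
\]
Finally take $k=m+\lambda$ with $\lambda>t^{-3/(2q)}\|\psi_0\|_q$. Since $(\phi(0)-k)_+\le(|\psi_0|-\lambda)_+\le\lambda^{1-q/2}|\psi_0|^{q/2}$, we have $t^{-3/4}\|(\phi(0)-k)_+\|\le\lambda$. Hence $\phi(t)\le m+(1+C)\lambda$ for every such $\lambda$, which proves \eqref{smoothing}.
\end{proof}

\begin{lemma}[Difference estimate]\label{lem-diff}
Let $\psi$ and $\tilde\psi$ be weak solutions with parameters $\eps$ and $\tilde\eps$, and let $w=\psi-\tilde\psi$. Then for a.e.\ $t>0$
\begin{equation}\label{diff}
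\ddt\|w\|^2+\kappa_0\|\nabla w\|^2\le C\|\tilde\phi\|_\infty^2\|w\|^2+C\rho^2,
\end{equation}
where $\rho=\|\tilde\phi\|_\infty\|(U_\eps-U_{\tilde\eps})\tilde\psi\|+\|(D^\eps-D^{\tilde\eps})\nabla\tilde\phi\|$. In particular, $\rho=0$ when $\eps=\tilde\eps$.
\end{lemma}

\begin{proof}
Both solutions are bounded at each $t>0$, by \eqref{smoothing} with $q=2$. Subtracting their equations gives, for $\zeta\in\cV\cap L^\infty(\Omega)$,
\begin{equation}\label{eq-w}
\langle\partial_tw,\zeta\rangle+(D^\eps\nabla w,\nabla\zeta)+\int_\Omega(\Bu\cdot\nabla w)\,\zeta\dd\Bx
=\big(\tilde\phi\,(\Bu-\tilde\Bu)-(D^\eps-D^{\tilde\eps})\nabla\tilde\phi,\nabla\zeta\big).
\end{equation}
Take $\zeta=w$. The integral equals $\frac12(\Bu,\nabla(w^2))=0$. Since $\Bu-\tilde\Bu=U_\eps w+(U_\eps-U_{\tilde\eps})\tilde\psi$, the right-hand side is at most $(\kappa_1\|\tilde\phi\|_\infty\|w\|+\rho)\|\nabla w\|$. Young's inequality gives \eqref{diff}.
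\end{proof}

\begin{lemma}[$H^1$-estimate]\label{lem-H1}
Let $R\ge m$. There is a constant $C_R$ such that every weak solution with $\|\phi(0)\|_\infty\le R$ satisfies, for all $t>0$ and $0<h<1$,
\[
\|\psi(t+h)-\psi(t)\|\le C_R(1+t^{-1})\,h,\qquad \|\nabla\psi(t)\|^2\le C_R(1+t^{-1}).
\]
\end{lemma}

\begin{proof}
In this proof $C$ may depend on $R$. By \eqref{max}, $\|\phi(t)\|_\infty\le R$ for all $t$, so after a shift of time it is enough to consider $t\le1$. The equation can be written as
\begin{equation}\label{flux}
\partial_t\psi+\cL^\eps\psi=\nabla\cdot\BF\quad\text{in }\cV^*,\qquad \BF=D^\eps\nabla\phi_b-\phi\Bu,
\end{equation}
and $\|\BF\|\le C$ by \eqref{U}. Testing with $\psi$ gives
\begin{equation}\label{energy}
\ddt\|\psi\|^2+\kappa_0\|\nabla\psi\|^2\le C .
\end{equation}
Hence $\int_0^2\|\nabla\psi\|^2\dd t\le C$, and then $\int_0^2\|\partial_t\psi\|_{\cV^*}^2\dd t\le C$ by \eqref{flux}. It follows that $w(t)=\psi(t+h)-\psi(t)$ satisfies $\int_0^1\|w\|_{\cV^*}^2\dd t\le Ch^2$.

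Now $w$ is a difference of two solutions with the same $\eps$. By \eqref{diff} and $\|w\|^2\le\|\nabla w\|\,\|w\|_{\cV^*}$, we have for $t\le1$
\[
\ddt\big(t^2\|w\|^2\big)+\kappa_0t^2\|\nabla w\|^2\le Ct\|w\|^2\le\kappa_0t^2\|\nabla w\|^2+C\|w\|_{\cV^*}^2 .
\]
Integration gives $t\|w(t)\|\le Ch$, which is the first claim. Consequently $\big|\ddt\|\psi\|^2\big|\le C/t$, and \eqref{energy} gives the second claim for a.e.\ $t$. It holds for every $t$ because $\psi$ is continuous in $\cH$ and closed balls of $\cV$ are closed in $\cH$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-wp}]
Let $M(t)=m+C_0t^{-3/(2r)}\|\psi_0\|_r$. Since $r>3$, we have $M\in L^2(0,T)$ for every $T$.

\emph{Uniqueness.} Let $\psi$ be a weak solution with datum $\psi_0$, and let $\psi^*$ be any weak solution with the same $\eps$. By \eqref{smoothing}, \eqref{diff} and Gronwall's lemma,
\begin{equation}\label{lip}
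\|\psi^*(t)-\psi(t)\|\le\|\psi^*(0)-\psi_0\|\exp\Big(C\int_0^tM^2\dd\tau\Big).
\end{equation}

\emph{Existence.} Put $[\phi]=\max\{-M(t),\min\{\phi,M(t)\}\}$, and consider the truncated problem
\[
\langle\partial_t\psi,\zeta\rangle+(D^\eps\nabla\phi,\nabla\zeta)=([\phi]\,U_\eps\psi,\nabla\zeta)\quad\text{for all }\zeta\in\cV,\qquad\psi(0)=\psi_0 .
\]
For each $t>0$, the map $\psi\mapsto[\phi]U_\eps\psi$ is continuous in $L^2$, and $\|[\phi]U_\eps\psi\|\le\kappa_1M(t)\|\psi\|$. The Galerkin approximations $\psi_n$ in the eigenbasis of $\cL^\eps$ therefore exist globally and satisfy
\[
\ddt\|\psi_n\|^2+\kappa_0\|\nabla\psi_n\|^2\le CM^2\|\psi_n\|^2+C .
\]
They are bounded in $L^\infty(0,T;\cH)\cap L^2(0,T;\cV)$ and, by the equation, in $H^1(0,T;\cV^*)$. Recall the Aubin--Lions lemma \cite{Simon}: if $\cH$ embeds continuously in a Banach space $Y$, then $L^2(0,T;\cV)\cap H^1(0,T;Y)$ embeds compactly in $L^2(0,T;\cH)$. So a subsequence converges weakly in $L^2(0,T;\cV)\cap H^1(0,T;\cV^*)$ for every $T$, and strongly in $\cH$ for a.e.\ $t$. By dominated convergence the limit solves the truncated problem.

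The proof of Lemma~\ref{lem-max} applies to this solution, because $[\phi]\nabla v$ is again the gradient of a Lipschitz function of $\phi$. Hence $|\phi(t)|\le M(t)$, so $[\phi]=\phi$ and $\psi$ is a weak solution.

\emph{Continuity.} By \eqref{lip}, the solution map is jointly continuous with values in $\cH$. By \eqref{smoothing} and Lemma~\ref{lem-H1} started at time $t/2$, $S_\eps(t)\psi_0$ is bounded in $\cV$ when $\|\psi_0\|$ and $1/t$ are bounded. So \eqref{Hs} gives continuity with values in $\cH^s$ for $t>0$. The semigroup property follows from uniqueness.
\end{proof}

\section{Existence of Global Attractors}

A global attractor is a compact set $\sA\subset\cH^s$ that attracts all bounded subsets of $\cH^s$ and satisfies $S_\eps(t)\sA=\sA$ for all $t\ge0$. There is at most one such set.

\begin{theorem}\label{thm-attr}
For each $\eps\in[0,\eps_0]$, the semigroup $S_\eps$ has a global attractor $\sA_\eps$ in $\cH^s$. It is connected, and it is bounded in $\cV$ uniformly in $\eps$.
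\end{theorem}

\begin{proof}
With $R=m+1$, define two sets that do not depend on $\eps$:
\[
B_0=\{f\in\cH:\|f+\phi_b\|_\infty\le R\},\qquad B_1=\{f\in B_0\cap\cV:\|\nabla f\|^2\le2C_R\}.
\]
The set $B_1$ is nonempty, convex and compact in $\cH$. By \eqref{Hs}, \emph{the topologies of $\cH$ and $\cH^s$ coincide on $B_1$}. Lemmas~\ref{lem-max} and~\ref{lem-H1} show that $S_\eps(t)B_0\subset B_0$ for $t\ge0$, that $S_\eps(t)B_0\subset B_1$ for $t\ge1$, and that every weak solution satisfies
\begin{equation}\label{absorb}
\psi(t)\in B_1\qquad\text{for }t\ge1+(C_0\|\psi_0\|)^{4/3}.
\end{equation}
Since $B_1\subset B_0$, we also have
\begin{equation}\label{nested}
S_\eps(t)B_1\subset S_\eps(\tau)B_1\qquad\text{whenever }\tau\ge0,\ t\ge\tau+1 .
\end{equation}
Thus the sets $S_\eps(n)B_1$, $n=0,1,2,\dots$, are compact, connected and decreasing. Their intersection
\begin{equation}\label{A}
\sA_\eps=\bigcap_{n\ge0}S_\eps(n)B_1\subset B_1
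\end{equation}
is nonempty, compact and connected, and each of its neighborhoods contains some $S_\eps(n)B_1$. By \eqref{absorb} and \eqref{nested}, it attracts every bounded set. A continuous map commutes with decreasing intersections of compact sets, so $S_\eps(t)\sA_\eps=\bigcap_nS_\eps(t+n)B_1$. This equals $\sA_\eps$ by \eqref{nested}.
\end{proof}

\section{Asymptotics in the Long-time Regime}

\subsection{Upper semi-continuity of the attractors}

\begin{theorem}\label{thm-usc}
For every $s\in(\frac12,1)$,
\[
\lim_{\eps\to0}\ \sup_{f\in\sA_\eps}\ \inf_{g\in\sA_0}\|f-g\|_{\cH^s}=0 .
\]
\end{theorem}

\begin{lemma}\label{lem-conv}
If $\eps_j\to0$ and $g_j\to g$ in $B_1$, then $S_{\eps_j}(t)g_j\to S_0(t)g$ in $B_1$ for every $t\ge1$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem-diff} to $\psi=S_{\eps_j}(\cdot)g_j$ and $\tilde\psi=S_0(\cdot)g$. The second solution does not depend on $j$, and $\|\tilde\phi\|_\infty\le m+1$. Hence $\int_0^t\rho^2\dd\tau\to0$ by \eqref{coef}, \eqref{U} and dominated convergence. Gronwall's lemma gives the claim.
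\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-usc}]
All the attractors lie in the compact set $B_1$. It is therefore enough to show that if $\eps_j\to0$, $f_j\in\sA_{\eps_j}$ and $f_j\to f$, then $f\in\sA_0$. Fix $n\ge1$. By \eqref{A}, $f_j=S_{\eps_j}(n)g_j$ with $g_j\in B_1$. Along a subsequence $g_j\to g\in B_1$, and Lemma~\ref{lem-conv} gives $f=S_0(n)g\in S_0(n)B_1$. Since $n$ is arbitrary, $f\in\sA_0$.
\end{proof}

\begin{remark}\label{rem-H1}
The theorem also holds in the norm of $\cV$. For two solutions starting in $B_0$, Lemma~\ref{lem-H1} gives $\big|\ddt\|w\|^2\big|\le C\|w\|$ for a.e.\ $t\ge1$. So \eqref{diff} implies
\begin{equation}\label{holder}
\|\nabla w(t)\|^2\le C\big(\|w(t)\|+\rho(t)^2\big)
\end{equation}
for a.e.\ $t\ge1$. By lower semi-continuity, \eqref{holder} holds for all $t\ge1$ if $\rho$ is continuous there. This is so for a solution and its time translate, where $\rho=0$. Hence these solutions belong to $C([1,\infty);\cV)$, and then $\rho$ is continuous on $[1,\infty)$ for every pair. Taking $n=t=1$ in the preceding proof, we obtain $\|\nabla(f_j-f)\|\to0$ along the subsequence, which suffices.
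\end{remark}

\subsection{Upper semi-continuity of invariant measures}

Let $\IM_\eps$ be the set of Borel probability measures on $\cH^s$ that are preserved by $S_\eps(t)$ for all $t\ge0$.

\begin{theorem}\label{thm-im}
If $\eps_j\to0$ and $\mu_j\in\IM_{\eps_j}$, then a subsequence of $(\mu_j)$ converges weakly to some $\mu\in\IM_0$.
\end{theorem}

\begin{proof}
A probability measure $\mu$ belongs to $\IM_\eps$ if and only if
\begin{equation}\label{inv}
\mu(B_1)=1\quad\text{and}\quad\int_{B_1}\Phi\circ S_\eps(t)\dd\mu=\int_{B_1}\Phi\dd\mu\quad\text{for all }\Phi\in C(B_1),\ t\ge1 .
\end{equation}
Indeed, by \eqref{absorb} each ball $X$ of $\cH^s$ lies in $S_\eps(t)^{-1}B_1$ for large $t$. So an invariant $\mu$ has $\mu(B_1)\ge\mu(X)$ for every ball, and \eqref{inv} follows. Conversely, a measure preserved by $S_\eps(1)$ and by $S_\eps(t+1)$ is preserved by $S_\eps(t)$.

Since $B_1$ is compact, a subsequence of $(\mu_j)$ converges weakly to a probability measure $\mu$ on $B_1$. By Lemma~\ref{lem-conv} and compactness, $\Phi\circ S_{\eps_j}(t)\to\Phi\circ S_0(t)$ uniformly on $B_1$. Hence \eqref{inv} passes to the limit.
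\end{proof}

\subsection{Upper semi-continuity of the Nusselt number}

As in \cite{SWW}, set
\[
\Nus_\eps=\sup_\psi\ \limsup_{T\to\infty}\frac1T\int_0^TJ_\eps(\psi(t))\dd t,\qquad
J_\eps(f)=\frac1{|\Omega|}(U_\eps f\cdot\Be_z,f).
\]
The supremum is over all weak solutions, with arbitrary initial values in $\cH$. Uniqueness is not assumed for such data.

\begin{theorem}\label{thm-nu}
For each $\eps\in[0,\eps_0]$ there is an ergodic measure $\nu_\eps\in\IM_\eps$ with $\Nus_\eps=\int J_\eps\dd\nu_\eps$. Moreover,
\[
\limsup_{\eps\to0}\Nus_\eps\le\Nus_0 .
\]
\end{theorem}

\begin{proof}
Let $\psi$ be a weak solution. A shift of time does not change the upper limit of its averages. By \eqref{absorb} we may thus assume that $\psi$ stays in $B_1$, and then $\psi(t)=S_\eps(t)\psi_0$. Choose $T_n\to\infty$ that realize the upper limit and for which the Krylov--Bogolyubov averages $T_n^{-1}\int_0^{T_n}\delta_{\psi(\tau)}\dd\tau$ converge weakly to a measure $\mu$. For the $n$-th average, the two integrals in \eqref{inv} differ by at most $2t\max|\Phi|/T_n$. Hence $\mu\in\IM_\eps$, and the upper limit equals $\int J_\eps\dd\mu$.

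Conversely, let $\mu\in\IM_\eps$. Since $J_\eps$ is bounded on $B_0$, invariance and Fatou's lemma give
\[
\int J_\eps\dd\mu=\limsup_{n\to\infty}\int_{B_1}\frac1n\int_0^nJ_\eps(S_\eps(t)f)\dd t\dd\mu(f)\le\Nus_\eps .
\]
Thus $\Nus_\eps=\sup_{\mu\in\IM_\eps}\int J_\eps\dd\mu$. By \eqref{inv}, the nonempty set $\IM_\eps$ is convex and weakly compact. By the Krein--Milman theorem the supremum is attained at an extreme point $\nu_\eps$. This measure is ergodic, since otherwise it would be a proper convex combination of its normalized restrictions to an invariant set and to its complement.

By \eqref{U}, the functions $J_\eps$ are equi-Lipschitz on $B_1$ and converge pointwise to $J_0$, so they converge uniformly there. Choose $\eps_j\to0$ realizing $\limsup_{\eps\to0}\Nus_\eps$. By Theorem~\ref{thm-im} we may assume that $\nu_{\eps_j}$ converges weakly to some $\mu\in\IM_0$. Then $\Nus_{\eps_j}\to\int J_0\dd\mu\le\Nus_0$.
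\end{proof}

\begin{remark}
With the present sign convention, \eqref{darcy} gives $J_\eps\le0$. The proof makes no use of the sign, so the theorem also holds for the downward flux $-J_\eps$.
\end{remark}

\section{Finite Dimensionality of Global Attractors}

For a precompact subset $X$ of a Banach space $Y$, let $N_\eta(X,Y)$ be the least number of closed balls of radius $\eta$ that cover $X$. The fractal dimension of $X$ is
\[
\dim_{\mathrm f}(X,Y)=\limsup_{\eta\to0}\frac{\log_2N_\eta(X,Y)}{\log_2(1/\eta)} .
\]
Write $\mathbb B_Y$ for the closed unit ball of $Y$. Let $Z=\cV\cap H^2(\Omega)$, which embeds in $L^\infty(\Omega)$, and set
\[
E=L^2(0,1;\cH),\qquad E_1=L^2(0,1;\cV)\cap H^1(0,1;Z^*).
\]
These spaces do not depend on $\eps$, and $E_1$ embeds compactly in $E$ by the Aubin--Lions lemma.

\begin{theorem}\label{thm-dim}
Let $C_*$ be the constant of Lemma~\ref{lem-traj} below, and let $N=N_{1/(4C_*^2)}(\mathbb B_{E_1},E)$. Then, for a constant $C_A$ independent of $\eps$,
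\[
\dim_{\mathrm f}(\sA_\eps,\cH^s)\le\frac{\log_2N}{1-s}\le\log_2N_{1/(4C_A)}(\mathbb B_{\cV},\cH^s)\qquad\text{for all }\eps\in[0,\eps_0].
\]
\end{theorem}

The last expression is the form of the bound in \cite[Theorem 6.3]{SWW}.

\begin{lemma}\label{lem-traj}
There is a constant $C_*$ such that, for all $f,g\in B_1$, the function $w=S_\eps(\cdot)f-S_\eps(\cdot)g$ satisfies
\[
\|w\|_{E_1}\le C_*\|f-g\|,\qquad\|w(1)\|\le C_*\|w\|_E .
\]
\end{lemma}

\begin{proof}
Both solutions stay in $B_0$, so \eqref{diff} reads $\ddt\|w\|^2+\kappa_0\|\nabla w\|^2\le C\|w\|^2$. This gives $\|w(1)\|^2\le C\|w(t)\|^2$ for $0\le t\le1$, and integration in $t$ proves the second inequality. It also gives $\int_0^1\|\nabla w\|^2\dd t\le C\|f-g\|^2$. Finally, \eqref{eq-w}, \eqref{U} and the Poincar\'e inequality show that for $\zeta\in Z$
\[
|\langle\partial_tw,\zeta\rangle|\le C(\|\nabla w\|+\|w\|)\|\nabla\zeta\|+\|\Bu\|\,\|\nabla w\|\,\|\zeta\|_\infty\le C\|\nabla w\|\,\|\zeta\|_Z .
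\]
The first inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-dim}]
Let $X\subset\sA_\eps$ have diameter at most $\eta$ in $\cH$. By Lemma~\ref{lem-traj}, the trajectories starting in $X$ lie in a ball of $E_1$ of radius $C_*\eta$. That ball is covered by $N$ balls of $E$ of radius $\eta/(4C_*)$. By the lemma again, two trajectories in the same small ball are within $\eta/2$ of each other at time $1$. So $S_\eps(1)X$ is a union of $N$ subsets of $\sA_\eps$ of diameter at most $\eta/2$.

By induction, $\sA_\eps=S_\eps(n)\sA_\eps$ is a union of $N^n$ sets of diameter at most $C2^{-n}$ in $\cH$. These sets lie in $B_1$, so by \eqref{Hs} their diameters in $\cH^s$ are at most $C2^{-n(1-s)}$. This proves the first inequality. The second holds for large $C_A$, because $N_\eta(\mathbb B_\cV,\cH^s)\to\infty$ as $\eta\to0$.
\end{proof}

\begin{remark}
By \eqref{holder} and invariance, $\|\nabla(f-g)\|^2\le C\|f-g\|$ for $f,g\in\sA_\eps$. The same covering therefore gives $\dim_{\mathrm f}(\sA_\eps,\cV)\le2\log_2N$.
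\end{remark}

\section{Conclusion}

Theorems \ref{thm-attr}, \ref{thm-usc}--\ref{thm-nu} and \ref{thm-dim} recover the long-time results of \cite{SWW} from the two differential inequalities \eqref{level} and \eqref{diff}. The restriction $s>\frac12$ enters at one point: it makes the bound \eqref{smoothing} square integrable near $t=0$, which gives well-posedness. The sets $B_1$ and $\sA_\eps$ do not depend on $s$. Since only \eqref{coef} was assumed, the same theorems hold for curved, rough or intersecting interfaces.

\appendix
\section{Continuity at the initial time}

The proofs above use continuity in $\cH^s$ only for $t>0$. In \cite{SWW} the semigroups are also continuous at $t=0$. For completeness we verify this for the layered models.

\begin{lemma}
If $K^\eps$ depends only on $z$ and $\psi_0\in\cH^s$, then $S_\eps(t)\psi_0\to\psi_0$ in $\cH^s$ as $t\to0$.
\end{lemma}

\begin{proof}
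Let $f\in\cV$ and $\Bu=U_\eps f=-K^\eps(\nabla p+f\Be_z)$. Since $U_\eps$ commutes with horizontal translations, \eqref{U} gives $\|\partial_x\Bu\|+\|\partial_y\Bu\|\le C\|\nabla f\|$. Incompressibility then bounds $u_z$ in $H^1$, and Darcy's law bounds $\partial_xp$ and $\partial_yp$ in $H^1$. As $\Bu=(-K^\eps\partial_xp,-K^\eps\partial_yp,u_z)$, we obtain $\|U_\eps f\|_6\le C\|\nabla f\|$. Interpolation with \eqref{U} yields
\[
\|U_\eps f\|_{2r/(r-2)}\le C\|f\|_{\cH^\theta},\qquad\theta=3/r<1 .
\]

Now let $\psi(t)=S_\eps(t)\psi_0$ for $t\le1$, and allow constants to depend on $\psi_0$. Integrating the square of \eqref{max} against $(k-m)^{r-3}\dd k$ over $(m,\infty)$ gives $\|(\pm\phi(t)-m)_+\|_r\le\|(\pm\phi(0)-m)_+\|_r$. So $\|\phi(t)\|_r\le C$. By H\"older's inequality, the field in \eqref{flux} satisfies $\|\BF\|\le Cy$, where $y=1+\|\psi\|_{\cH^\theta}\in L^2(0,1)$. Duhamel's formula and the spectral theorem give, for $\sigma\in\{\theta,s\}$,
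\begin{equation}\label{duhamel}
\|\psi(t)-e^{-t\cL^\eps}\psi_0\|_{\cH^\sigma}\le C\int_0^t(t-\tau)^{-\frac{1+\sigma}2}y(\tau)\dd\tau .
\end{equation}
Taking $\sigma=\theta$, we get
\[
y(t)\le Ct^{-\beta}+C\int_0^t(t-\tau)^{-\alpha}y(\tau)\dd\tau,\qquad\alpha=\frac{1+\theta}2,\quad\beta=\frac{(\theta-s)_+}2 .
\]
The singular Gronwall lemma \cite[Lemma 7.1.1]{Henry} shows that a nonnegative integrable function satisfying such an inequality on $(0,1)$, with $0\le\alpha,\beta<1$, obeys $y(t)\le C't^{-\beta}$. For $\sigma=s$, the right-hand side of \eqref{duhamel} is then at most $Ct^{(1-s)/2-\beta}$, which tends to zero because $s,\theta<1$. Since $e^{-t\cL^\eps}\psi_0\to\psi_0$ in $\cH^s$, the lemma follows.
\end{proof}

\end{document}
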